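\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Porous Medium Equation: a short proof]{The Fractional Porous Medium Equation on the hyperbolic space: a short proof of existence and smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional porous medium equation; hyperbolic space; weak dual solutions; smoothing effects; uniqueness}
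\subjclass[2020]{Primary: 35R01. Secondary: 35K65, 35A02, 35R11, 58J35.}

\begin{abstract}
We give a short proof of the existence theorem and of the three smoothing effects obtained by Berchio, Bonforte, Ganguly and Grillo for the fractional porous medium equation on the hyperbolic space. All the smoothing effects follow from one inequality, obtained by splitting in time the heat semigroup formula for $(-\Delta)^{-s}$. Existence follows by monotone convergence and does not use the smoothing effects. No asymptotics of the Green function and no $H^{-s}$ gradient flows are needed. The estimates are proved for every nonnegative weak dual solution, by means of a comparison principle for potentials which also shows that such solutions are unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\hn$ be the hyperbolic space of dimension $N\ge2$, and let $0<s<1<m$. We are concerned with \emph{nonnegative} solutions of the Fractional Porous Medium Equation (FPME)
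\begin{equation}\label{FPME}
\begin{cases}
\partial_t u+(-\Delta)^s u^m=0 & \text{in }(0,\infty)\times\hn,\\
u(0,\cdot)=u_0\ge0 & \text{in }\hn,
\end{cases}
\end{equation}
where $(-\Delta)^s$ is the spectral power of the Laplace--Beltrami operator. The questions are whether solutions exist for data in $L^1$ or in larger weighted spaces, and whether they enjoy \emph{smoothing effects}, that is, bounds on $\|u(t)\|_\infty$ in terms of $t$ and of the norm of $u_0$.

In the Euclidean space the theory goes back to \cite{dPQRV1,dPQRV2}. On bounded domains, Bonforte and V\'azquez \cite{BV15,BV16} introduced \emph{weak dual solutions}, which solve $\partial_t(-\Delta)^{-s}u=-u^m$. They combined this equation with the time monotonicity of B\'enilan and Crandall \cite{BC} to bound $u^m$ pointwise by the potential $(-\Delta)^{-s}u$. For $s=1$, the effect of negative curvature on the long-time decay was determined in \cite{V,GM}.

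Problem \eqref{FPME} was first treated by Berchio, Bonforte, Ganguly and Grillo \cite{BBGG}, who proved existence and smoothing effects for three classes of data. Their proof computes the behaviour of the fractional Green function at the pole and at infinity, and splits the potential into integrals over a ball and over its complement, separately for each class and each time range. It uses nonlinear semigroups both in $L^1$ and in $H^{-s}$, and the smoothing effects enter the proof of existence. Green function estimates are also the basis of the later work on other manifolds \cite{BBGM,CGM}, on general nonlocal operators \cite{BE} and on graphs \cite{BSV}. In \cite{BBGG,BBGM,CGM} uniqueness is proved among monotone limits of semigroup solutions, and in \cite{BBGM,CGM} the smoothing effects are stated for these limits.

Our aim is to prove the four main theorems of \cite{BBGG} by a shorter route, which has three parts.

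\begin{itemize}
\item \emph{Smoothing.} We split $\int_0^\infty\sigma^{s-1}e^{\sigma\Delta}\rd\sigma$ at a time $\tau$, instead of splitting the Green integral at a radius. The first piece has norm $\tau^s/s$ on $L^\infty$, whatever the geometry, and the second is controlled by the heat kernel. This gives the single inequality \eqref{master}, and each estimate of \cite{BBGG} is a choice of $\tau$.
\item \emph{Existence.} The dual equation, integrated in time, is an identity between nonnegative terms. It passes to monotone limits with no a priori estimate.
\item \emph{Arbitrary solutions.} The smoothing effects of \cite{BBGG} are stated for any weak dual solution. To reach this generality we prove that ordered initial potentials remain ordered. This takes about a page, and can be skipped by a reader interested only in limits of semigroup solutions (Remark \ref{shortcut}). It also gives uniqueness among all weak dual solutions, which to our knowledge is new.
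\end{itemize}

Several ingredients are borrowed. The pointwise estimate \eqref{fund} is that of \cite{BV15,BV16}, in the form given in \cite{BE}, and the scaling argument behind it is from \cite{BC}. Splitting a fractional integral in time is the classical way to deduce Sobolev inequalities from heat kernel bounds \cite{Var}. That on-diagonal heat kernel bounds imply nonlinear smoothing was shown in \cite{BE} by means of the resolvent. Proving uniqueness through potentials is an idea of Pierre \cite{P}, and Lemma \ref{obstacle} adapts Gustafsson's proof \cite{Gu} of the Lewy--Stampacchia inequality. We use no result of \cite{BBGG}. The facts we quote are classical: they are (F1)--(F3) below and, for existence only, Theorem \ref{CP}.

Section \ref{sec2} contains the definitions and the main results. Section \ref{sec3} proves the comparison of potentials and the pointwise estimate. The smoothing effects are proved in Section \ref{sec4}, and existence and uniqueness in Section \ref{sec5}. Appendix \ref{app} contains the heat kernel computation.

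\section{Preliminaries and main results}\label{sec2}

\subsection{Definition of weak dual solutions}
We fix $o\in\hn$, write $r(x,y)$ for the geodesic distance, and set $\rho=(N-1)/2$ and $\Lambda=\rho^2$, the bottom of the spectrum of $-\Delta$. Space integrals are taken with respect to the Riemannian measure, $\langle f,g\rangle=\int fg$, and relations between functions are meant almost everywhere. Let $P_\sigma=e^{\sigma\Delta}$ be the heat semigroup, with kernel $p_\sigma(x,y)=p_\sigma(r(x,y))$, and put
\begin{equation}\label{G}
\G f=(-\Delta)^{-s}f=\frac1{\Gamma(s)}\int_0^\infty\sigma^{s-1}P_\sigma f\rd\sigma .
\end{equation}
This operator has a positive symmetric kernel and is defined, with values in $[0,\infty]$, for every $f\ge0$. On $L^2$ it is bounded and positive definite. We shall use the following facts.

\smallskip
\noindent\textbf{(F1) Heat kernel} \cite{DM}. With constants depending only on $N$, for all $\sigma>0$ and $r\ge0$,
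\begin{equation}\label{DM}
p_\sigma(r)\asymp\sigma^{-N/2}(1+r)(1+r+\sigma)^{\frac{N-3}2}\,e^{-\Lambda\sigma-\rho r-\frac{r^2}{4\sigma}} .
\end{equation}

\noindent\textbf{(F2) Spherical functions} \cite{H,A}. For $0<\ell\le\Lambda$, the radial solution of $-\Delta\varphi_\ell=\ell\varphi_\ell$ with $\varphi_\ell(o)=1$ satisfies $0<\varphi_\ell\le1$ and $P_\sigma\varphi_\ell=e^{-\ell\sigma}\varphi_\ell$. Hence $\varphi_\ell=\G(\ell^s\varphi_\ell)$. As $\ell\to0$, $\varphi_\ell\to1$ pointwise. The \emph{ground state} $\Phi_1:=\varphi_\Lambda$ satisfies $\Phi_1\asymp(1+r)e^{-\rho r}$, where $r=r(o,\cdot)$.

\smallskip
\noindent\textbf{(F3) Subordination and the complete maximum principle} \cite[Ch.~IX]{Y}, \cite[Ch.~IX]{M}. The Markov semigroup $Q_t=e^{-t(-\Delta)^s}$ equals $\int_0^\infty P_\sigma\,\eta_t({\rm d}\sigma)$, where $\eta_t$ is the probability measure with Laplace transform $e^{-t\lambda^s}$, and $\G=\int_0^\infty Q_t\rd t$. Thus, for $f\ge0$,
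\begin{equation}\label{exc}
\G Q_\eps f=Q_\eps\G f=\int_\eps^\infty Q_tf\rd t\ \uparrow\ \G f\qquad\text{as }\eps\downarrow0 .
\end{equation}
Like the potential kernel of any Markov semigroup, $\G$ satisfies the complete maximum principle: if $\G|f|<\infty$ and $\delta\ge0$ is a constant, then
\begin{equation}\label{MP}
\G f\le\delta\ \text{ on }\{f>0\}\qquad\Longrightarrow\qquad\G f\le\delta\ \text{ on }\hn .
\end{equation}
(The almost everywhere form follows from the pointwise one by modifying $f$ on a null set.)

\smallskip
As in \cite{BBGG}, a \emph{weight} $\Phi$ is either the constant $1$, or $\Phi_1$, or an element of
\[
\mathcal W=\{\G\psi:\ 0\le\psi\in C_c^\infty(\hn),\ \psi\not\equiv0\}.
\]
Let $\iota_z$ be the hyperbolic translation taking $z$ to $o$, and set
\[
\Phi^z=\Phi\circ\iota_z,\qquad \|f\|_\Phi=\sup_{z\in\hn}\int|f|\,\Phi^z,\qquad L^1_\Phi=\{f:\|f\|_\Phi<\infty\}.
\]
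We write $L^1(\Phi^z)$ for the ordinary weighted space, with no supremum. For $\Phi\equiv1$ both spaces are $L^1(\hn)$. Since $\G$ commutes with isometries, for $\Phi\not\equiv1$ each $\Phi^z$ is the potential of a nonnegative function. The letter $C$ denotes constants depending only on $N,s,m,\Phi$, unless a subscript indicates otherwise.

\begin{defi}\label{WDS}
Let $\Phi$ be a weight, $0\le u_0\in L^1_\Phi$ and $0<T\le\infty$. A function $u\ge0$ is a Weak Dual Solution (WDS) of \eqref{FPME} on $[0,T)$ if
\begin{itemize}
\item $u\in C([0,T);L^1(\Phi^z))$ for every $z\in\hn$, and $u(0)=u_0$;
\item $u^m\in L^1_{\rm loc}([0,T)\times\hn)$;
\item for every $\zeta\in C^1_c((0,T);L^\infty_c(\hn))$,
\begin{equation}\label{weak}
\int_0^T\langle\G u,\partial_t\zeta\rangle\rd t=\int_0^T\langle u^m,\zeta\rangle\rd t .
\end{equation}
\end{itemize}
\end{defi}

Lemma \ref{weights}(i) below shows that the left side of \eqref{weak} is well defined.

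\subsection{Main results}
The first theorem contains \cite[Theorem 2.1]{BBGG}. Mild solutions are recalled in Section \ref{sec5}.

\begin{thm}[Existence and uniqueness]\label{T1}
Let $\Phi$ be a weight and $0\le u_0\in L^1_\Phi$. Then \eqref{FPME} has a WDS $u$ on $[0,\infty)$, and every WDS with datum $u_0$ coincides with $u$ on its interval of definition. Whenever $0\le u_{0,n}\in L^1(\hn)$ and $u_{0,n}\uparrow u_0$, the mild solutions with data $u_{0,n}$ increase to $u$. If $u_0\le v_0\in L^1_\Phi$, the corresponding solutions satisfy $u\le v$.
\end{thm}

The smoothing effects involve the exponent
\[
\vartheta_1=\frac1{2s+N(m-1)} .
\]
The next theorem contains \cite[Theorems 2.2 and 2.3]{BBGG}, and the last one is \cite[Theorem 2.4]{BBGG}. In both, $t$ ranges in the interval $(0,T)$ on which $u$ is defined.

\begin{thm}[Data in $L^1$ or in $L^1_{\Phi_1}$]\label{T2}
Let $\Phi\equiv1$ or $\Phi=\Phi_1$, and let $u$ be any WDS with datum $0\le u_0\in L^1_\Phi$. Then, for all $t>0$,
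\begin{equation}\label{short}
\|u(t)\|_\infty\le C\,\frac{\|u(t)\|_\Phi^{2s\vartheta_1}}{t^{N\vartheta_1}}\le C\,\frac{\|u_0\|_\Phi^{2s\vartheta_1}}{t^{N\vartheta_1}} .
\end{equation}
If moreover $t\,\|u_0\|_\Phi^{m-1}\ge e^{(N-1)(m-1)}$, then
\begin{equation}\label{log}
\|u(t)\|_\infty\le\frac C{t^{\frac1{m-1}}}\Big[\log\big(t\,\|u_0\|_\Phi^{m-1}\big)\Big]^{\frac s{m-1}} .
\end{equation}
\end{thm}

\begin{thm}[Data in $L^1_\Phi$, $\Phi\in\mathcal W$]\label{T3}
Let $\Phi\in\mathcal W$, and let $u$ be any WDS with datum $0\le u_0\in L^1_\Phi$. If $t\,\|u_0\|_\Phi^{m-1}\le1$, then \eqref{short} holds. If $t\,\|u_0\|_\Phi^{m-1}\ge1$, then
\begin{equation}\label{long}
\|u(t)\|_\infty\le C\,\frac{\|u_0\|_\Phi^{1/m}}{t^{1/m}} .
\end{equation}
\end{thm}

\begin{rem}
In Theorem \ref{T2} the constants depend only on $N,s,m$, because $\Phi_1$ has been normalized. In Theorem \ref{T3} they necessarily depend on $\Phi$ too, as one sees by replacing $\Phi$ with a small multiple of it.
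\end{rem}

\section{Fundamental estimates for weak dual solutions}\label{sec3}

The quantitative information on the geometry is collected in the following lemma, proved in Appendix \ref{app}. For $\tau>0$ set
\[
\omega(\tau)=
\begin{cases}
\tau^{s-N/2}e^{-\Lambda\tau/2}&\text{if }\Phi\equiv1\text{ or }\Phi=\Phi_1,\\
1+\tau^{s-N/2}&\text{if }\Phi\in\mathcal W .
\end{cases}
\]

\begin{lem}\label{kernel}
For all $0\le f\in L^1_\Phi$ and all $\eps,\tau>0$,
\begin{gather}
\|P_\eps f\|_\infty+\|Q_\eps f\|_\infty\le C_\eps\|f\|_\Phi,\label{moll}\\
\int_\tau^\infty\sigma^{s-1}P_\sigma f\rd\sigma\le C\,\omega(\tau)\,\|f\|_\Phi .\label{tail}
\end{gather}
\end{lem}

\begin{lem}\label{weights}
Let $\Phi$ be a weight and $z\in\hn$.

{\rm(i)} If $\chi\ge0$ is bounded and has compact support, then $\G\chi\le C_{\chi,z}\Phi^z$. In particular all weights are bounded, and $\G$ maps $L^1(\Phi^z)$ continuously into $L^1_{\rm loc}$.

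{\rm(ii)} If $f,g\ge0$ and $\G f\le\G g$, then $\int f\,\Phi^z\le\int g\,\Phi^z$.
\end{lem}

\begin{proof}
(i) By \eqref{tail} with $\Phi\equiv1$ and $\tau=1$, we have $\G\chi\le C(\|\chi\|_\infty+\|\chi\|_1)$. This settles the case $\Phi\equiv1$. Otherwise $\Phi^z=\G\psi$ with $\psi\ge0$. Being positive and lower semicontinuous, $\Phi^z$ is bounded away from zero on the support of $\chi$. So, for $K$ large, $\G(\chi-K\psi)\le0$ on that support, and hence everywhere by \eqref{MP}. The last assertion follows from $\langle\G|f|,\chi\rangle=\langle|f|,\G\chi\rangle$.

(ii) If $\Phi^z=\G\psi$, multiply the hypothesis by $\psi$ and integrate. In the same way $\int f\varphi_\ell\le\int g\varphi_\ell\le\int g$, and the case $\Phi\equiv1$ follows from Fatou's lemma as $\ell\to0$.
\end{proof}

\begin{lem}\label{integrated}
Let $0\le u_0\in L^1_\Phi$, and let $u\ge0$ satisfy the first condition of Definition \ref{WDS}. Then $u$ is a WDS if and only if
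\begin{equation}\label{id}
\G u(t)+\int_0^tu^m\rd t'=\G u_0\qquad\text{for every }t\in[0,T).
\end{equation}
In that case $\G u(t)\le\G u_0$ and $\|u(t)\|_\Phi\le\|u_0\|_\Phi$.
\end{lem}

\begin{proof}
Let $u$ be a WDS and $\chi\in L^\infty_c$. The function $t\mapsto\langle\G u(t),\chi\rangle$ is continuous by Lemma \ref{weights}(i). By \eqref{weak} with $\zeta=\theta(t)\chi(x)$, its distributional derivative is $-\langle u^m(t),\chi\rangle$. This gives \eqref{id}. Conversely, \eqref{id} implies that $u^m$ is integrable on $(0,T)\times B$ for each ball $B$, and that $\G u$ is absolutely continuous in $L^1(B)$ with derivative $-u^m$. An integration by parts gives \eqref{weak}. The bound on the norm follows from Lemma \ref{weights}(ii).
\end{proof}

To compare two potentials, we shall test the dual equation with a function that lives where the two solutions are ordered. The next lemma provides it. For a ball $B$, let $\mathcal K_B$ be the set of bounded nonnegative functions vanishing outside $B$, and put
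\[
I_W(\nu)=2\langle\nu,W\rangle-\langle\nu,\G\nu\rangle\qquad(\nu\in\mathcal K_B,\ W\in L^1_{\rm loc}).
\]

\begin{lem}\label{obstacle}
Let $W=\G f-\delta$, where $\delta\ge0$, $\G|f|\in L^1_{\rm loc}$ and $f_+$ is bounded. If $W\le0$ outside $B$, then $I_W$ attains its maximum over $\mathcal K_B$ at some $\mu\le f_+$.
\end{lem}

\begin{proof}
The set $\mathcal C=\{\nu\in\mathcal K_B:\nu\le f_+\}$ is convex and weakly-$*$ compact in $L^\infty(B)$. On it $I_W$ is weakly-$*$ upper semicontinuous, because $W\in L^1(B)$ and $\G$ is bounded and positive definite on $L^2$. Let $\mu$ maximize $I_W$ over $\mathcal C$. For all $\nu\in\mathcal K_B$,
\begin{equation}\label{quad}
I_W(\nu)-I_W(\mu)=2\langle\nu-\mu,W-\G\mu\rangle-\langle\nu-\mu,\G(\nu-\mu)\rangle ,
\end{equation}
so maximality gives $\langle\nu-\mu,W-\G\mu\rangle\le0$ for $\nu\in\mathcal C$. Since $\{W>\G\mu\}\subset B$, it follows that
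\[
\mu=0\ \text{ on }\{W<\G\mu\},\qquad\mu=f_+\ \text{ on }\{W>\G\mu\}.
\]
By the second property, $\G(f-\mu)\le\delta$ on $\{f-\mu>0\}$. Then \eqref{MP} gives $W\le\G\mu$ everywhere, and the first property gives $\langle\mu,W-\G\mu\rangle=0$. Hence \eqref{quad} is nonpositive for all $\nu\in\mathcal K_B$.
\end{proof}

\begin{prop}[Comparison of potentials]\label{comparison}
Let $u,v$ be WDS on $[0,T)$ with data $u_0,v_0\in L^1_\Phi$. If $\G v_0\le\G u_0$, then $\G v(t)\le\G u(t)$ for all $t\in[0,T)$.
\end{prop}

\begin{proof}
\textbf{Step 1: regularization.} Fix $\eps,\delta>0$ and a bounded, compactly supported $\chi$ with $0\le\chi\le v_0$. Set
\[
f(t)=Q_\eps v(t)-u(t)-(v_0-\chi),\qquad W(t)=\G f(t)-\delta .
\]
By \eqref{moll} and Lemma \ref{integrated}, $f(t)\le M:=C_\eps\|v_0\|_\Phi$. By \eqref{exc}, $\G Q_\eps v(t)\le\G v(t)\le\G v_0$. Therefore $\G|f(t)|\in L^1_{\rm loc}$ and
\[
W(t)\le\G\chi-\G u(t)-\delta .
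\]
In particular $W(0)\le0$. By Lemma \ref{weights}(i) for the weight $\Phi_1$, the function $\G\chi$ tends to zero at infinity. So there is a ball $B$ outside which $W(t)\le0$ for all $t$. Applying $Q_\eps$ to \eqref{id} for $v$ and subtracting \eqref{id} for $u$, we get
\begin{equation}\label{W}
W(t)=W(0)+\int_0^t\big[u^m-Q_\eps(v^m)\big]\rd t' .
\end{equation}
Both $u^m$ and $Q_\eps(v^m)$ are integrable on $(0,T)\times B$, since their time integrals are at most $\G u_0$ and $\G v_0$. Thus $W$ is absolutely continuous and a.e.\ differentiable as a curve in $L^1(B)$.

\textbf{Step 2: a nonincreasing quantity.} Let $F(t)=\max_{\mathcal K_B}I_{W(t)}$, and let $\mu_t\le f(t)_+\le M$ be the maximizer given by Lemma \ref{obstacle}. For all $t,t'$,
\begin{equation}\label{F}
F(t)-F(t')\le I_{W(t)}(\mu_t)-I_{W(t')}(\mu_t)=2\langle\mu_t,W(t)-W(t')\rangle .
\end{equation}
Hence $|F(t)-F(t')|\le2M\|W(t)-W(t')\|_{L^1(B)}$, and $F$ is absolutely continuous. Divide \eqref{F} by $t-t'$ and let $t'\uparrow t$. By \eqref{W} and Jensen's inequality, for a.e.\ $t$,
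\[
F'(t)\le2\big\langle\mu_t,\,u^m(t)-Q_\eps(v^m(t))\big\rangle\le2\big\langle\mu_t,\,u^m(t)-(Q_\eps v(t))^m\big\rangle\le0 .
\]
The last inequality holds because $\mu_t>0$ only where $f(t)>0$, and there $Q_\eps v(t)>u(t)$.

\textbf{Step 3: conclusion.} Since $W(0)\le0$ we have $F(0)=0$, and so $F(t)\le0$. Thus $I_{W(t)}(\kappa\nu)\le0$ for all $\nu\in\mathcal K_B$ and $\kappa>0$. Dividing by $\kappa$ and letting $\kappa\to0$ shows that $W(t)\le0$ in $B$, hence in $\hn$. This means that
\[
Q_\eps\G v(t)\le\G u(t)+\G(v_0-\chi)+\delta .
\]
Now let $\delta\to0$, $\chi\uparrow v_0$ and $\eps\to0$, using \eqref{exc}.
\end{proof}

\begin{prop}[Pointwise estimate]\label{crucial}
Every WDS satisfies
\begin{equation}\label{fund}
u^m(t)\le\frac{\G u(t)}{(m-1)t}\qquad\text{for every }t\in(0,T).
\end{equation}
\end{prop}

\begin{proof}
For $\lambda>1$, \eqref{id} shows that $u_\lambda(t)=\lambda^{\frac1{m-1}}u(\lambda t)$ is a WDS on $[0,T/\lambda)$. Its datum is larger than $u_0$, so Proposition \ref{comparison} gives
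\begin{equation}\label{scaling}
\G u(t)\le\lambda^{\frac1{m-1}}\,\G u(\lambda t)\qquad\text{if }\lambda t<T .
\end{equation}
By Jensen's inequality, \eqref{id} and \eqref{scaling},
\[
\left(\frac1{(\lambda-1)t}\int_t^{\lambda t}u\rd t'\right)^{m}\le\frac{\G u(t)-\G u(\lambda t)}{(\lambda-1)t}\le\frac{1-\lambda^{-\frac1{m-1}}}{(\lambda-1)t}\,\G u(t)\le\frac{\G u(t)}{(m-1)t}.
\]
As $\lambda\downarrow1$, the average on the left tends to $u(t)$ in $L^1_{\rm loc}$.
\end{proof}

\section{Boundedness of WDS. Proof of the smoothing effects}\label{sec4}

All the estimates are special cases of the following one.

\begin{prop}\label{masterprop}
Let $\Phi$ be a weight and $u$ a WDS with datum $0\le u_0\in L^1_\Phi$. Fix $t\in(0,T)$ and set $\xi=t\,\|u(t)\|_\Phi^{m-1}$. Then
\begin{equation}\label{master}
t\,\|u(t)\|_\infty^{m-1}\le C\Big(\tau^s+\big[\omega(\tau)^{m-1}\xi\big]^{1/m}\Big)\qquad\text{for every }\tau>0 .
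\end{equation}
\end{prop}

\begin{proof}
Let $f=P_\eps u(t)$ and $M=\|f\|_\infty$, which is finite by \eqref{moll}. By Jensen's inequality and \eqref{fund}, $(m-1)tf^m\le P_\eps\G u(t)$. We split \eqref{G} at $\sigma=\tau$ and use \eqref{tail}:
\[
\Gamma(s)\,P_\eps\G u(t)=\int_0^\tau\sigma^{s-1}P_\sigma f\rd\sigma+P_\eps\int_\tau^\infty\sigma^{s-1}P_\sigma u(t)\rd\sigma\le\frac{\tau^s}s\,M+C\omega(\tau)\|u(t)\|_\Phi .
\]
Consequently
\[
\text{either}\qquad tM^m\le C\tau^sM\qquad\text{or}\qquad tM^m\le C\omega(\tau)\|u(t)\|_\Phi .
\]
In both cases $tM^{m-1}$ is bounded by the right side of \eqref{master}, uniformly in $\eps$. If $0\le\chi\le u(t)$ and $\chi\in L^1$, then $P_\eps\chi\le M$ and $P_\eps\chi\to\chi$ in $L^1$ as $\eps\to0$. So the bound holds for every such $\chi$, and hence for $u(t)$.
\end{proof}

We may assume $\xi>0$. We set $\xi_0=t\,\|u_0\|_\Phi^{m-1}$, so that $\xi\le\xi_0$ by Lemma \ref{integrated}.

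\subsection{Proof of Theorem \ref{T2}}
Take $\tau=\xi^{2\vartheta_1}$, that is, $\xi=\tau^{s+N(m-1)/2}$. Since $\omega(\tau)\le\tau^{s-N/2}$, we have $\omega(\tau)^{m-1}\xi\le\tau^{sm}$, and \eqref{master} becomes
\[
t\,\|u(t)\|_\infty^{m-1}\le C\,\xi^{2s\vartheta_1}.
\]
As $1-2s\vartheta_1=N(m-1)\vartheta_1$, this is the first inequality in \eqref{short}. The second one is $\xi\le\xi_0$.

If $\xi_0\ge e^{(N-1)(m-1)}$, take instead
\[
\tau=\frac{2\log\xi_0}{\Lambda(m-1)}\ge\frac8{N-1}.
\]
Then $\omega(\tau)^{m-1}\xi\le\tau^{(s-N/2)(m-1)}\le C\tau^{sm}$. So \eqref{master} gives $t\,\|u(t)\|_\infty^{m-1}\le C(\log\xi_0)^s$, which is \eqref{log}.\qed

\subsection{Proof of Theorem \ref{T3}}
If $\xi_0\le1$, then $\tau=\xi^{2\vartheta_1}\le1$ and $\omega(\tau)\le2\tau^{s-N/2}$, so \eqref{short} follows as above. If $\xi_0\ge1$, take $\tau=1$. Then $t\,\|u(t)\|_\infty^{m-1}\le C\xi_0^{1/m}$, which is \eqref{long}.\qed

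\section{Semigroup theory in $L^1$: existence, uniqueness and comparison}\label{sec5}

\subsection{Mild solutions}
Let $-\mathcal L$ be the generator of $Q_t$ in $L^1(\hn)$, and let $X$ be the set of nonnegative functions in $L^1\cap L^\infty$. The operator $\mathcal L$ is densely defined, m-accretive and sub-Markovian. Hence the theory of Crandall--Pierre and Crandall--Liggett applies. It is also the starting point of \cite{BBGG}, and we need it in the following form.

\begin{thm}[\cite{CP,CL}]\label{CP}
For $h>0$ and $f\in X$ there is a unique $w=J_hf\in X$ such that $w^m\in{\rm dom}(\mathcal L)$ and $w+h\mathcal Lw^m=f$. Moreover $\|J_hf\|_\infty\le\|f\|_\infty$. As $h\to0$, the iterates $J_h^{\lceil t/h\rceil}f$ converge in $L^1$, uniformly for bounded $t\ge0$, to a limit $S_tf$. The maps $S_t$ extend to a strongly continuous semigroup of order-preserving contractions on the nonnegative cone of $L^1$.
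\end{thm}

The \emph{mild solution} with datum $0\le f\in L^1$ is $t\mapsto S_tf$.

\subsection{Proof of Theorem \ref{T1}}
\textbf{Step 1: bounded integrable data.} Let $f\in X$ and $w=J_hf$. Both $w^m$ and $\mathcal Lw^m=(f-w)/h$ belong to $L^2$, where $\|Q_t\|\le e^{-t\Lambda^s}$. Letting $R\to\infty$ in $\int_0^RQ_t\mathcal Lw^m\rd t=w^m-Q_Rw^m$ gives $\G\mathcal Lw^m=w^m$, so that $\G w+hw^m=\G f$. Summing over the time steps, we find that $w_h(t)=J_h^{\lceil t/h\rceil}f$ satisfies
\[
\G w_h(t)+\int_0^{h\lceil t/h\rceil}w_h^m\rd t'=\G f .
\]
The functions $w_h$ are uniformly bounded and converge in $L^1$, uniformly on bounded time intervals. By Lemma \ref{weights}(i) we can let $h\to0$ in $L^1_{\rm loc}$. Thus $S_tf$ satisfies \eqref{id} with datum $f$.

\textbf{Step 2: monotone limits.} Let $u_{0,n}\in X$ increase to $u_0$. The functions $u_n(t)=S_tu_{0,n}$ increase to a limit $u(t)$, which satisfies \eqref{id} by monotone convergence. All the terms of \eqref{id} are finite a.e., because $\G u_0\in L^1_{\rm loc}$. Subtracting the identities for $u$ and $u_n$ gives $\G(u-u_n)(t)\le\G(u_0-u_{0,n})$. By Lemma \ref{weights}(ii),
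\[
\sup_{t\ge0}\int(u-u_n)(t)\,\Phi^z\le\int(u_0-u_{0,n})\,\Phi^z\longrightarrow0\qquad\text{for every }z\in\hn .
\]
Each $u_n$ is continuous in $L^1$, hence in $L^1(\Phi^z)$. So $u$ is continuous in $L^1(\Phi^z)$, and it is a WDS by Lemma \ref{integrated}.

If $u_0\in L^1$, then $u(t)=S_tu_0$ by contractivity. Every mild solution therefore satisfies \eqref{id}, and the argument just given applies to any increasing sequence of nonnegative data $u_{0,n}\in L^1$.

\textbf{Step 3: uniqueness and comparison.} Two WDS $u,v$ with the same datum have the same potential, by Proposition \ref{comparison}. By \eqref{id}, $\int_0^tu^m\rd t'=\int_0^tv^m\rd t'$ for all $t$, so $u=v$. Finally, if $u_0\le v_0$, the approximating data $\min\{u_0,n\}\mathbf 1_{B_n(o)}$ and $\min\{v_0,n\}\mathbf 1_{B_n(o)}$ are ordered. Hence so are the mild solutions and their limits.\qed

\begin{rem}\label{shortcut}
Steps 1 and 2 use neither Lemma \ref{obstacle} nor Proposition \ref{comparison}. The same is true of the smoothing effects for the solution built there, which is called \emph{minimal} in \cite{BBGG}. Indeed, $J_h(\lambda^{\frac1{m-1}}f)=\lambda^{\frac1{m-1}}J_{\lambda h}f$, so that order preservation gives $S_tf\le\lambda^{\frac1{m-1}}S_{\lambda t}f$ for $\lambda>1$. This inequality passes to monotone limits and implies \eqref{scaling}.
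\end{rem}

\appendix

\section{Heat kernel estimates in $\hn$}\label{app}

\begin{proof}[Proof of Lemma \ref{kernel}]
We claim that
\begin{equation}\label{claim}
p_\sigma(o,\cdot)\le C\sigma^{-N/2}\Phi\quad(0<\sigma\le1),\qquad\int_\tau^\infty\sigma^{s-1}p_\sigma(o,\cdot)\rd\sigma\le C\omega(\tau)\Phi\quad(\tau>0).
\end{equation}
Since $p_\sigma(z,y)=p_\sigma(o,\iota_zy)$, the second bound gives \eqref{tail}. The first one, together with $\|P_\sigma f\|_\infty\le\|P_1f\|_\infty$ for $\sigma\ge1$, gives $\|P_\sigma f\|_\infty\le C(1+\sigma^{-N/2})\|f\|_\Phi$ for all $\sigma>0$. Then \eqref{moll} follows, because
\[
\int_0^\infty\sigma^{-N/2}\,\eta_\eps({\rm d}\sigma)=\frac1{\Gamma(N/2)}\int_0^\infty\lambda^{N/2-1}e^{-\eps\lambda^s}\rd\lambda<\infty .
\]
It remains to prove \eqref{claim}.

\smallskip
\noindent\textbf{The cases $\Phi\equiv1$ and $\Phi=\Phi_1$.} Choose $\kappa>0$ with $\kappa+\kappa^2=\Lambda/2$. In \eqref{DM} we use $(1+r+\sigma)^{\frac{N-3}2}\le Ce^{\kappa(r+\sigma)}$ and $\kappa r\le\frac{r^2}{4\sigma}+\kappa^2\sigma$. By (F2),
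\[
p_\sigma(o,\cdot)\le C\sigma^{-N/2}e^{-\Lambda\sigma/2}\,\Phi_1\le C\sigma^{-N/2}e^{-\Lambda\sigma/2}\,\Phi\qquad\text{for all }\sigma>0 .
\]
Both bounds follow, since $s<N/2$.

\smallskip
\noindent\textbf{The case $\Phi=\G\psi\in\mathcal W$.} Let $\psi$ be supported in $B_R(o)$. If $|r'-r|\le R$ and $1\le\sigma'-\sigma\le2$, the Cauchy--Schwarz inequality gives
\[
\frac{r'^2}{\sigma'}\le\frac{(r+R)^2}{\sigma+1}\le\frac{r^2}\sigma+R^2 .
\]
Apart from the Gaussian and from $\sigma^{-N/2}$, the factors in \eqref{DM} at $(\sigma,r)$ and at $(\sigma',r')$ are comparable. Hence $p_\sigma(r)\le C(1+\sigma^{-N/2})p_{\sigma'}(r')$. Taking $r=r(o,y)$ and $r'=r(x,y)$, and averaging in $x$ against $\psi$, we obtain
\begin{equation}\label{harnack}
p_\sigma(o,\cdot)\le C(1+\sigma^{-N/2})\,P_{\sigma'}\psi\qquad\text{for }\sigma+1\le\sigma'\le\sigma+2 .
\end{equation}
For $\sigma\le1$, integrate \eqref{harnack} over $\sigma'\in[\sigma+1,\sigma+2]\subset[1,3]$ and recall \eqref{G}. This gives the first bound in \eqref{claim}. For $\sigma\ge1$, take $\sigma'=\sigma+1$ to get
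\[
\int_1^\infty\sigma^{s-1}p_\sigma(o,\cdot)\rd\sigma\le C\int_1^\infty(\sigma+1)^{s-1}P_{\sigma+1}\psi\rd\sigma\le C\Phi .
\]
If $\tau<1$, the integral over $(\tau,1)$ is at most $C\tau^{s-N/2}\Phi$ by the first bound. This proves the second one.
\end{proof}

\end{document}
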